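\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Exponential NLS without symmetry]{Scattering and finite-time blow-up without symmetry for the planar NLS with exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing Schr\"odinger equation on $\R^2$ with nonlinearity $(e^{|u|^2}-1-\mu|u|^2)u$, $\mu\in\{0,1\}$. Every $H^1$ solution below a ground state either scatters or blows up in finite time, according to the sign of its virial functional. No symmetry, spatial decay or size condition on the gradient is assumed, and the case $\mu=0$, which contains a mass-critical term, is included. At the ground state level, the only other possibility is convergence to a ground state along a sequence of times. The blow-up result rests on a new a priori estimate valid for all $H^1$ solutions.
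\end{abstract}
\maketitle

\section{Introduction}

Consider, on $\R\times\R^2$,
\begin{equation}\label{NLS}
i\partial_tu+\Delta u+f(u)=0,\qquad f(u)=\bigl(e^{|u|^2}-1-\mu|u|^2\bigr)u,\qquad \mu\in\{0,1\}.
\end{equation}
The function $u/\sqrt{4\pi}$ solves the equation studied by Dinh, Keraani and Majdoub \cite{DKM}. In our normalization the Trudinger--Moser threshold is $\|\nabla u\|_2^2=4\pi$. Put
\[
F(\rho)=\sum_{k\ge2+\mu}\frac{\rho^k}{k!},\qquad
G(\rho)=\rho F'(\rho)-F(\rho)=\sum_{k\ge 2+\mu}(k-1)\frac{\rho^k}{k!}.
\]
For $\phi\in H^1(\R^2)$, $\rho=|\phi|^2$ and $\omega>0$, define
\[
M=\|\phi\|_2^2,\quad A=\|\nabla\phi\|_2^2,\quad E=A-\int F(\rho),\quad K=A-\int G(\rho),\quad S_\omega=E+\omega M,
\]
\begin{equation}\label{m}
m_\omega=\inf\Bigl\{A(\phi):\ \phi\ne0,\ \int F(|\phi|^2)\ge\omega M(\phi)\Bigr\}.
\end{equation}
Let $\mathcal Q_\omega$ be the set of nonzero $H^1$ solutions of $-\Delta\phi+\omega\phi=f(\phi)$ with $S_\omega(\phi)=m_\omega$. By Ruf and Sani \cite{RS}, after a dilation, $m_\omega$ is the least action of a nonzero solution and is attained. So $\mathcal Q_\omega$ is the set of ground states.

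Every $u_0\in H^1$, of any size, generates a unique maximal solution $u\in C((T_-,T_+);H^1)$; see Lemma \ref{lwp}. We say that $u$ \emph{scatters forward} if $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.

\subsection*{Previous results}
The local theory for $A(u_0)<4\pi$ is due to Colliander, Ibrahim, Majdoub and Masmoudi \cite{CIMM}. To our knowledge, the best results on the dynamics for $S_1(u_0)<m_1$ are the following.
\begin{itemize}
\item If $K(u_0)>0$, the solution is global \cite{DKM}. It scatters if $\mu=1$ \emph{and} $u_0$ is radial, as proved by Guo and Shen \cite{GS} and in \cite{DKM}. Guo and Shen remark that concentration compactness may remove the radial assumption for $\mu=1$, as it does for the Klein--Gordon equation \cite{IMN}. The case $\mu=0$ is left open in \cite{DKM}, even for radial data.
\item If $K(u_0)<0$, blow-up is proved in \cite{DKM} when $A(u_0)<4\pi$ \emph{and} $u_0$ is radial or has finite variance. Negative energy data are treated under the same assumptions. The radial proof uses $A(u(t))\le4\pi$ on the interval of existence, so what it shows is that the solution cannot remain in this ball for all time.
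\end{itemize}
More is known for power nonlinearities. Luo \cite{Lu} proved nonradial scattering for the planar focusing cubic--quintic equation. Finite-time blow-up below the ground state without symmetry or finite variance was obtained very recently by Yang \cite{Ya} for the cubic equation in $\R^3$, and by Liu and Yang \cite{LY} for critical exponents $0<s_c\le\frac12$. In the plane this covers powers up to the quintic. Their key slice estimate fails for faster growth \cite[Remark 3.3]{LY}.

\subsection*{New results}
Throughout, $\mu\in\{0,1\}$ and $\omega>0$ are arbitrary.

\begin{theorem}\label{T1}
Let $u_0\in H^1(\R^2)\setminus\{0\}$ and $S_\omega(u_0)<m_\omega$. Then $K(u_0)\neq0$, and:
\begin{enumerate}
\item[(a)] if $K(u_0)>0$, then $u$ is global and scatters in both time directions;
\item[(b)] if $K(u_0)<0$, then $T_-$ and $T_+$ are both finite.
\end{enumerate}
In particular, every $H^1$ solution with negative energy has a bounded interval of existence.
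\end{theorem}

For $\omega=1$, cases (a) and (b) are the sets $\mathcal A_\mu^+$ and $\mathcal A_\mu^-$ of \cite{DKM}. The theorem removes all the additional hypotheses listed above. We also treat the threshold.

\begin{theorem}\label{T2}
Let $S_\omega(u_0)=m_\omega$. If $K(u_0)=0$, then $u_0\in\mathcal Q_\omega$. Otherwise one of the following holds, and likewise backward in time:
\begin{enumerate}
\item[(a)] $K(u_0)>0$ and $u$ scatters forward;
\item[(b)] $K(u_0)<0$ and $T_+<\infty$;
\item[(c)] $T_+=\infty$, and $u(t_j,\cdot+x_j)$ converges in $H^1$ to an element of $\mathcal Q_\omega$ for some $t_j\to\infty$ and $x_j\in\R^2$.
\end{enumerate}
\end{theorem}

The main new tool is an estimate that involves no condition on the data.

\begin{theorem}\label{T3}
Let $u$ be any $H^1$ solution of \eqref{NLS}. There is $C$, depending only on $M(u)$ and $E(u)$, such that for all real $\zeta\in C^1_c((T_-,T_+))$,
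\[
\int\zeta^2\Bigl(\|\nabla u\|_2^2+\int|u|^{1/2}F(|u|^2)\,dx\Bigr)dt\le C\int\bigl(\zeta^2+(\zeta')^2\bigr)dt .
\]
In particular, if $T_+=\infty$, then $\sup_{t\ge1}\int_t^{t+1}\|\nabla u\|_2^2\le C(M,E)$.
\end{theorem}

Blow-up here means that the solution has no continuation in $C_tH^1$. This implies $\limsup_{t\uparrow T_+}A(u(t))\ge4\pi$ by Lemma \ref{crit}. We do not claim that $A(u(t))\to\infty$.

\subsection*{Method}
For scattering we use an interaction Morawetz identity \cite{CKSTT}, localized and averaged over scales as in Dodson \cite{Do} and Dodson--Murphy \cite{DM}. Logarithmic cutoffs make every error a small multiple of $\|u\|_{L^4_{t,x}}^4$. We absorb these errors by perturbing from the mass-critical equation, an idea used for defocusing problems in \cite{TVZ1,Az}.

For Theorem \ref{T3} we test the momentum equation against a bounded vector field that depends nonlinearly on $|u|^2$. Fields of this kind, built from one-dimensional marginals, are used in \cite{Ya,LY}. Ours is built from the heat flow of $|u|^2$ and a damping factor, which imitates stopping a martingale when its square function becomes large. It detects amplitudes $|u|^2\le n$ with Lipschitz constant $O(\sqrt n)$. This suffices because $G(n)/F(n)\approx n$. Blow-up then follows by a localized virial argument of the type in \cite{DWZ}.

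\section{Preliminaries}

We write $P_s=e^{s\Delta}$. Comparing coefficients gives
\begin{equation}\label{FG}
F\le G,\qquad \tfrac12\rho F\le G\le\min(\rho,\rho^2)\,e^\rho .
\end{equation}
We use the Strichartz estimates for admissible pairs, $\frac1q+\frac1r=\frac12$ with $2\le r<\infty$ (see \cite{Ca}). We also use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|\phi\|_4^4\le CA(\phi)M(\phi),\qquad \|\phi\|_4^4\le C\|\phi\|_{H^1}^2\sup_B\int_B|\phi|^2,
\end{equation}
where $B$ ranges over unit squares. Two further results are quoted.

\smallskip
\noindent\textbf{Trudinger--Moser inequality} \cite{AT}. \emph{If $A(\phi)\le\beta<4\pi$, then $\int(e^{|\phi|^2}-1)\le C_\beta M(\phi)$.}

\smallskip
\noindent\textbf{Dodson's theorem} (\cite{Do}; see \cite{TVZ2} for the uniformity of the bound). \emph{Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ on $\R^2$, and let $M_0<M(Q)$. Solutions of $i\partial_tv+\Delta v+|v|^2v=0$ with $M(v)\le M_0$ are global, and $\|v\|_{L^4(\R\times\R^2)}\le C(M_0)$.}

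\begin{lemma}\label{TM}
\textup{(i)} For $0<\beta<4\pi$ there is $\alpha>1$ such that $\int|\phi|^4e^{\alpha|\phi|^2}\le C_\beta\|\phi\|_4^4$ whenever $A(\phi)\le\beta$.

\textup{(ii)} For every $\alpha>0$, the functional $\int(e^{\alpha|\phi|^2}-1)$ is locally bounded on $H^1$.
\end{lemma}

\begin{proof}
(i) Take $1<\alpha<\alpha'<4\pi/\beta$. The bound is clear on $\{|\phi|\le2\}$. Elsewhere the integrand is at most $C(e^{\alpha'(|\phi|-1)^2}-1)$. Apply the Trudinger--Moser inequality to $\sqrt{\alpha'}(|\phi|-1)_+$, whose mass is at most $\alpha'\|\phi\|_4^4$.

(ii) Near a given point of $H^1$, write $\phi=\phi_1+\phi_2$ with $\phi_1\in C_c^\infty$ fixed and $\phi_2$ small in $H^1$. Then use $2e^{\alpha|\phi|^2}\le e^{4\alpha|\phi_1|^2}+e^{4\alpha|\phi_2|^2}$.
\end{proof}

By (ii), the power series defining our functionals converge locally uniformly on $H^1$. Hence $E$ and $K$ are $C^1$, and $\phi\mapsto f(\phi)$ and $\phi\mapsto f'(\phi)$ are continuous from $H^1$ to $L^2$. Here $f'$ is the real differential.

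\begin{lemma}\label{lwp}
Each $u_0\in H^1$ generates a unique maximal solution $u\in C((T_-,T_+);H^1)$. It lies in $L^q_{\rm loc}W^{1,r}$ for all admissible pairs and conserves $M$ and $E$. If $T_+<\infty$, then $u(t)$ has no limit in $H^1$ as $t\uparrow T_+$.
\end{lemma}

\begin{proof}
We use Kato's argument (see \cite{Ca}). We have $|f'(z)|\le C(e^{2|z|^2}-1)$. Let $u,v$ take values in a small $H^1$ neighborhood of $u_0$. By Lemma \ref{TM}(ii) and H\"older's inequality, on $[-T,T]$,
\[
\|f(u)\|_{L^{4/3}W^{1,4/3}}\le CT^{1/2}\|u\|_{L^4W^{1,4}},\qquad
\|f(u)-f(v)\|_{L^{4/3}_{t,x}}\le CT^{1/2}\|u-v\|_{L^4_{t,x}}.
\]
So for small $\varepsilon$, and then small $T$, the Duhamel map is a contraction of
$\{\|u-e^{it\Delta}u_0\|_{L^\infty H^1\cap L^4W^{1,4}}\le\varepsilon\}$
in the $L^4_{t,x}$ metric. The second bound also gives uniqueness in $C_tH^1$. The last assertion follows by restarting from the limit.

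Mass is conserved because $u\in C_tH^1\cap C^1_tH^{-1}$. For $u_s=P_su$,
\[
\tfrac{d}{dt}E(u_s)=2\re\bigl\langle P_sf(u)-f(u_s),\ i\Delta u_s+iP_sf(u)\bigr\rangle .
\]
As $s\to0$, the first entry tends to zero in $L^\infty L^2\cap L^{4/3}W^{1,4/3}$ on compact time intervals. Hence $E$ is conserved.
\end{proof}

For a solution put $\rho=|u|^2$ and $J=2\im(\bar u\nabla u)$. Then
\begin{equation}\label{cont}
\partial_t\rho=-\dv J,\qquad |J|^2+|\nabla\rho|^2=4\rho|\nabla u|^2,\qquad \|J\|_1,\ \|\nabla\rho\|_1\le2\sqrt{MA}.
\end{equation}
Let $X(t,x)$ be a real vector field that is $C^1$ in $t$ with values in $C^3_b(\R^2)$. With repeated indices summed, the momentum identity reads
\begin{equation}\label{mom}
\frac d{dt}\int X\cdot J=\int\partial_tX\cdot J+4\int\partial_jX_k\re(\partial_ju\,\partial_k\bar u)+\int\nabla\dv X\cdot\nabla\rho-2\int G(\rho)\dv X .
\end{equation}
To justify it, do the usual computation for $P_su$ and let $s\to0$, using $u\in C_tH^1$ and $f(u)\in C_tL^2$.

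\begin{lemma}\label{crit}
Suppose $A(u(t))\le\beta<4\pi$ on $[0,T_+)$. Then $T_+=\infty$. If also $u\in L^4([0,\infty)\times\R^2)$, then $u$ scatters forward.
\end{lemma}

\begin{proof}
Fix $1<p<\min(\alpha,\frac43)$, with $\alpha$ from Lemma \ref{TM}(i), and put $V=|u|^4e^{|u|^2}$. Then
\begin{equation}\label{V}
\|V\|_p^p+\|Vu\|_p^p\le C\|u\|_4^4 .
\end{equation}
Assume $u\in L^4([0,T_+)\times\R^2)$, which is automatic if $T_+<\infty$. Since $p'>p$ and $\|u(t)\|_4$ is bounded, $V\in L^{p'}([0,T_+);L^p)$.

Let $\mathcal Z=L^\infty H^1\cap L^4W^{1,4}\cap L^{2p}W^{1,2p'}$. The pair $(2p,2p')$ is admissible, and $|f'(u)|\le C(|u|^2+V)$. So on each compact interval the Strichartz and H\"older inequalities give
\[
\|u\|_{\mathcal Z}\le C+C\bigl(\|u\|^2_{L^4_{t,x}}+\|V\|_{L^{p'}L^p}\bigr)\|u\|_{\mathcal Z}.
\]
The bracket is small on intervals close to $T_+$, so $u\in\mathcal Z([0,T_+))$. The same estimate for the Duhamel integral shows that $e^{-it\Delta}u(t)$ is Cauchy in $H^1$ as $t\uparrow T_+$. Both claims follow.
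\end{proof}

\section{Variational estimates}

Fix $\omega$ and write $S=S_\omega$, $m=m_\omega$. Let $F_3(\rho)=\sum_{k\ge3}\rho^k/k!$.

\begin{lemma}\label{mbound}
We have $0<m<4\pi$. If $\mu=0$, then $m\le\omega M(Q)$.
\end{lemma}

\begin{proof}
If $A\le1$, then $\int F\le CAM$ by Lemma \ref{TM}(i) and \eqref{GN}. So $m>0$.

The Moser functions $\phi_k=\sqrt{2/k}\,\min(k,\log_+\frac1{|x|})$ have $A=4\pi$, $M=O(1/k)$ and $\int F\ge\pi e^{-2k}F(2k)\to\pi$. Thus $\lambda\phi_k$ is admissible in \eqref{m} for some $k$ and some $\lambda<1$.

If $\mu=0$, then $\phi=\sqrt\omega\,Q(\sqrt\omega\,\cdot)$ is admissible, since $A(\phi)=\frac12\|\phi\|_4^4=\omega M(\phi)=\omega M(Q)$.
\end{proof}

Put $m_*=(m+4\pi)/2$. Applying \eqref{m} to $\lambda\phi$ and letting $\lambda\uparrow1$, we get
\begin{equation}\label{var}
A(\phi)\le m\quad\Longrightarrow\quad\int F(|\phi|^2)\le\omega M(\phi).
\end{equation}
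For $\tau>0$ define
\[
G_\tau(\rho)=\sum_{k\ge2+\mu}(1+\tau+\dots+\tau^{k-2})\frac{\rho^k}{k!}.
\]
Then $G_1=G$, $\partial_\tau G_\tau\ge F_3$, and $\tau^{-1}F(\tau\rho)-F(\rho)=(\tau-1)G_\tau(\rho)$. For $\phi\ne0$ take $\tau=m/A(\phi)$ and apply \eqref{var} to $\sqrt\tau\phi$. This gives $(\tau-1)\int G_\tau\le S-A$, that is,
\begin{equation}\label{star}
(\tau-1)\Bigl(A-\int G_\tau\Bigr)\ge m-S .
\end{equation}
Since $(\tau-1)(G_\tau-G)\ge(\tau-1)^2F_3$, it follows that
\begin{equation}\label{star2}
(\tau-1)K\ge m-S+(\tau-1)^2\int F_3,\qquad\tau=m/A .
\end{equation}
Also, $F\le\frac\omega2\rho+CF_3$ and $\int F=A-S+\omega M$. Therefore
\begin{equation}\label{F3}
S\le m\le A\quad\Longrightarrow\quad\int F_3\ge cM .
\end{equation}

\begin{lemma}\label{sign}
Let $u\ne0$ be a solution with $S\le m$.
\begin{enumerate}
\item[(i)] If $K(u(t))$ vanishes at some time, then $u_0\in\mathcal Q_\omega$ and $u=e^{i\omega t}u_0$. Otherwise $K(u(t))$ has constant sign.
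\item[(ii)] If $K>0$, then $A(u(t))\le m$ for all $t$, and $E>0$.
\item[(iii)] If $S<m$, then $\inf_t|K(u(t))|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $K(\phi)=0$ for $\phi=u(t)$, then \eqref{star2} gives $S=A=m$. So $\phi$ minimizes $A$ among nonzero functions with $\int F=\omega M$. The derivative of $\int F-\omega M$ in the direction $\phi$ is $2\int G\neq0$. Hence $-\Delta\phi=\lambda(f(\phi)-\omega\phi)$ for a real $\lambda$. Pairing with $\phi$ gives $A=\lambda\int G$, so $\lambda=1$. Now use uniqueness.

(ii) By \eqref{star2}, $\tau\ge1$. By \eqref{FG}, $E\ge K$.

(iii) By \eqref{star2}, $(\tau-1)K\ge m-S$. If $K<0$, then $0<\tau<1$. If $K>0$, then $1<\tau\le m/E$. In both cases $|\tau-1|$ is bounded.
\end{proof}

In the next two lemmas, constants depend only on $\omega,\delta,M_0$.

\begin{lemma}\label{coer}
Given $\delta,M_0>0$, there are $c,\varepsilon>0$ such that $K(\phi)\ge cA(\phi)$ whenever $M(\phi)\le M_0$, $A(\phi)\le m-\delta$ and $S(\phi)\le m+\varepsilon$.
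\end{lemma}

\begin{proof}
We may assume $\int G>A/2$. Lemma \ref{TM}(i) then gives $\int\rho^2\ge cA$, so $\int F_3\ge(\int\rho^2)^2/(6M_0)\ge c_1A^2$. By \eqref{star2},
\[
(\tau-1)K\ge-\varepsilon+c_1(m-A)^2\ge c_1\delta^2/2
\]
if $\varepsilon=c_1\delta^2/2$. Finally, $0<\tau-1\le m/A$.
\end{proof}

\begin{lemma}\label{trunc}
Given $\delta,M_0>0$, there are $c_0,C_0>0$ such that
\[
A(\phi)+c_0\le\int\min\bigl(G(\rho),C_0F(\rho)\bigr)
\]
whenever $M(\phi)=M_0$, $S(\phi)\le m$ and $K(\phi)\le-\delta$.
\end{lemma}

\begin{proof}
Suppose $A\le m_*$. By Lemma \ref{TM}(i), $\int_{\rho>\rho_0}G\le Ce^{-(\alpha-1)\rho_0}\le\delta/2$ for large $\rho_0$. Since $G\le CF$ on $[0,\rho_0]$, the claim follows.

Suppose $A>m_*$. Then $\tau<\tau_0:=m/m_*<1$, and \eqref{star} gives $A\le\int G_\tau\le\int G_{\tau_0}$. Moreover $G_{\tau_0}\le F/(1-\tau_0)$, so
\[
G_{\tau_0}+(1-\tau_0)F_3\le\min(G,C_0F).
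\]
Conclude by \eqref{F3}.
\end{proof}

\begin{lemma}\label{comp}
Let $M(\phi_j)=M_0>0$, $S(\phi_j)=m$ and $K(\phi_j)\to0$. Up to translations, a subsequence converges in $H^1$ to an element of $\mathcal Q_\omega$.
\end{lemma}

\begin{proof}
First, $\int F_3(|\phi_j|^2)\ge c>0$ for large $j$. For indices with $A\ge m$ this is \eqref{F3}. If $A(\phi_j)<m$, then $K(\phi_j)>0$ by \eqref{star2}, so the constant $E=m-\omega M_0$ is positive. For large such $j$ we get $\int G=A-K\ge E/2$, and we conclude as in Lemma \ref{coer}.

Now \eqref{star2} gives $A(\phi_j)\to m$. So the functional $\Pi=\omega M-\int F=S-A$ satisfies $\Pi(\phi_j)\to0$. By Lemma \ref{TM}(i), $\|\phi_j\|_4$ is bounded below. By \eqref{GN}, after translating and passing to a subsequence, $\phi_j\to\phi\neq0$ weakly in $H^1$ and almost everywhere.

Let $\psi_j=\phi_j-\phi$. Then $A(\psi_j)\to m-A(\phi)<m$. Apply the Brezis--Lieb lemma \cite{BL} to each power in $F$; the tails of the series are uniformly small by Lemma \ref{TM}(i). We get $\Pi(\phi)+\Pi(\psi_j)\to0$.

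By \eqref{var}, $\Pi(\phi)\ge0$ and $\Pi(\psi_j)\ge0$ for large $j$. So $\Pi(\phi)=0$ and $\Pi(\psi_j)\to0$. By \eqref{m}, $A(\phi)=m$, hence $A(\psi_j)\to0$. Then $\int F(|\psi_j|^2)\to0$, and so $M(\psi_j)\to0$. Thus $\phi_j\to\phi$ in $H^1$, $S(\phi)=m$ and $K(\phi)=0$. Apply Lemma \ref{sign}(i).
\end{proof}

\section{Scattering}

\begin{proposition}\label{scat}
If $S(u)\le m$ and $K(u(t))\ge\delta>0$ on $[0,T_+)$, then $u$ scatters forward.
\end{proposition}

\begin{proof}
By Lemmas \ref{sign} and \ref{crit}, $A(u(t))\le m$ and $T_+=\infty$. It suffices to bound $u$ in $L^4_{t,x}$. Note that $\int G(\rho)\le C\|u\|_4^4\le C$. Below, $N$ is a large integer. Constants are independent of $N$ and of time, unless written $C_N$.

\smallskip\noindent\emph{Step 1: cutoffs.}
Fix a smooth nondecreasing $\vartheta$ that equals $0$ on $(-\infty,0]$ and $\pi/2$ on $[1,\infty)$. For $1\le k\le N$ let
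\[
\chi_k(x)=\cos\vartheta(N^{-1}\log|x|-k),\qquad\tilde\chi_k(x)=\sin\vartheta(N^{-1}\log|x|-k).
\]
The annuli $\Omega_k=\{e^{kN}<|x|<e^{(k+1)N}\}$ are disjoint, $\chi_k\in\{0,1\}$ off $\Omega_k$, and $\chi_k=1$ on $\{|x|\le2\}$. In the plane, $\Delta[g(\log|x|)]=|x|^{-2}g''(\log|x|)$. Hence
\begin{equation}\label{cut}
|x|\bigl(|\nabla\chi_k|+|\nabla\tilde\chi_k|\bigr)+\|\Delta\chi_k\|_1+\|\Delta(\chi_k^2)\|_1\le C/N .
\end{equation}

Fix $t,k$ and $y\in\R^2$. Put $\phi=\chi_k(\cdot-y)|u|$, $\tilde\phi=\tilde\chi_k(\cdot-y)|u|$ and $g_k=\int_{y+\Omega_k}G(\rho)$. We claim that, for large $N$,
\begin{equation}\label{loc}
K(\phi)\ge cA(\phi)-Cg_k .
\end{equation}
Since $\chi_k^2+\tilde\chi_k^2=1$ and $F\le G$,
\[
A(\phi)+A(\tilde\phi)\le A(u)+CN^{-2}\le m+CN^{-2},\qquad S(\phi)+S(\tilde\phi)\le m+CN^{-2}+g_k .
\]
Moreover $S(\tilde\phi)\ge0$. Indeed, this follows from \eqref{var} if $A(\tilde\phi)\le m$, and otherwise \eqref{star2} gives $S(\tilde\phi)\ge m-CN^{-2}$. Take $\varepsilon$ from Lemma \ref{coer}, with $\delta/2$ in place of $\delta$. There are three cases.
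\begin{itemize}
\item If $g_k>\varepsilon/2$, then $K(\phi)\ge A(\phi)-C\ge A(\phi)-C'g_k$.
\item If $g_k\le\varepsilon/2$ and $A(\phi)\le m-\delta/2$, then Lemma \ref{coer} applies.
\item If $A(\phi)>m-\delta/2$, then $K(\phi)\ge K(u)-\delta/2\ge\delta/2\ge cA(\phi)$.
\end{itemize}
This proves \eqref{loc}.

Write $\chi=\chi_k(\cdot-y)$. We have $A(\phi)=\int\chi^2|\nabla|u||^2-\int\rho\,\chi\Delta\chi$, and $\chi^2G(\rho)=G(\chi^2\rho)$ off $y+\Omega_k$. So \eqref{loc} and \eqref{GN} give
\begin{equation}\label{loc2}
\int\chi^2\bigl(|\nabla|u||^2-G(\rho)\bigr)dx\ge c\int_{|x-y|\le2}\rho^2\,dx-Cg_k-\int|\Delta\chi|\,\rho\,dx .
\end{equation}

\smallskip\noindent\emph{Step 2: the interaction estimate.}
Define
\[
w=\frac1N\sum_{k=1}^N\chi_k^2,\qquad\bar w(x)=\int_0^1w(\lambda x)\,d\lambda,\qquad a(x)=\bar w(x)\,x .
\]
The field $a$ is smooth and bounded, with bounded derivatives. Its Jacobian is symmetric and even, with eigenvalues $w$ and $\bar w$. Since $w$ is radially nonincreasing, \eqref{cut} gives
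\[
0\le\bar w-w\le C/N,\qquad\|\Delta\bar w\|_1\le\|\Delta w\|_1\le C/N .
\]
Use \eqref{mom} with $X=a*\rho$, and put $\mathcal M=\int X\cdot J$. Then $|\mathcal M|\le C_N$.

Let $U=J/\rho$ where $\rho>0$, and $U=0$ elsewhere. Almost everywhere,
\[
4\re(\partial_ju\,\partial_k\bar u)=4\partial_j|u|\,\partial_k|u|+\rho U_jU_k .
\]
Since $\partial_tX_k=-\partial_ja_k*J_j$, the terms of \eqref{mom} that contain $U$ add up to
\[
\frac12\iint\partial_ja_k(x-y)\,(U_j(x)-U_j(y))(U_k(x)-U_k(y))\,\rho(x)\rho(y)\ge0 .
\]
By Young's inequality, the third term of \eqref{mom} is at most $\|\Delta(w+\bar w)\|_1\|\rho\|_2^2$ in absolute value. Therefore
\[
\mathcal M'\ge4\iint\rho(y)\,w(x-y)\bigl(|\nabla|u||^2-G(\rho)\bigr)(x)\,dx\,dy-\frac CN\|u\|_4^4 .
\]
Insert \eqref{loc2}. Use $\sum_kg_k\le C\|u\|_4^4$, and use \eqref{cut} with Young's inequality again. This yields
\[
\mathcal M'\ge c\iint_{|x-y|\le2}\rho(y)\rho(x)^2-\frac CN\|u\|_4^4 .
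\]
The double integral is at least $\sup_B(\int_B\rho)^3$, which is at least $c\|u\|_4^{12}$ by \eqref{GN}. So for every compact interval $I\subset[0,\infty)$,
\begin{equation}\label{IM}
\int_I\|u\|_4^{12}\,dt\le C_N+\frac CN\int_I\|u\|_4^4\,dt .
\end{equation}

\smallskip\noindent\emph{Step 3: a reverse inequality.}
We show that
\begin{equation}\label{rev}
\int_I\|u\|_4^4\,dt\le C+C\int_I\|u\|_4^{12}\,dt .
\end{equation}
Write $f(u)=(1-\mu)|u|^2u+f_1(u)$, so that $|f_1(u)|\le|u|^5e^{|u|^2}$. Take $p$ as in \eqref{V}, and define $q$ by $\frac1q+\frac1p=\frac32$. Then $(q',p')$ is admissible and $4<4q/p<8$. By \eqref{V} and H\"older's inequality there is $\theta\in(0,1)$ such that, on any interval,
\begin{equation}\label{err}
\|f_1(u)\|_{L^qL^p}^q\le C\int\|u\|_4^{4q/p}\le C\Bigl(\int\|u\|_4^{12}\Bigr)^{\theta}\Bigl(\int\|u\|_4^4\Bigr)^{1-\theta}.
\end{equation}

Given $t_0\ge0$, let $v$ solve $i\partial_tv+\Delta v+(1-\mu)|v|^2v=0$ with $v(t_0)=u(t_0)$. Then $\|v\|_{L^4_{t,x}}\le C_1$, uniformly in $t_0$. For $\mu=1$ this is the Strichartz estimate. For $\mu=0$ it is Dodson's theorem, because $\omega M(u)=S-E<m\le\omega M(Q)$.

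On an interval starting at $t_1$, the difference $z=u-v$ satisfies
\[
\|z\|_{L^\infty L^2\cap L^4_{t,x}}\le C\Bigl(\|z(t_1)\|_2+\bigl(\|v\|_{L^4_{t,x}}+\|z\|_{L^4_{t,x}}\bigr)^2\|z\|_{L^4_{t,x}}+\|f_1(u)\|_{L^qL^p}\Bigr).
\]
Split $[t_0,t]$ into $O(1+C_1^4)$ intervals on which $\|v\|_{L^4_{t,x}}$ is small, and use a continuity argument on each. We find $\varepsilon_1=\varepsilon_1(C_1,p)>0$ such that $\|f_1(u)\|_{L^qL^p}\le\varepsilon_1$ on $[t_0,t]$ implies $\|z\|_{L^4_{t,x}}\le1$ there.

By \eqref{err}, there is therefore $\eta>0$ with the following property. If $\int_{t_0}^t\|u\|_4^{12}\le\eta$ and $\|u\|_{L^4([t_0,t]\times\R^2)}\le C_1+2$, then this norm is at most $C_1+1$. By continuity in $t$, the first assumption alone implies the conclusion. Splitting $I$ into at most $1+\eta^{-1}\int_I\|u\|_4^{12}$ such intervals proves \eqref{rev}.

For $N$ large, \eqref{IM} and \eqref{rev} bound $\int_I\|u\|_4^4$ independently of $I$.
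\end{proof}

\section{The a priori estimate}

In this section $u$ is an arbitrary solution, and constants depend only on $M(u)$ and $E(u)$. Write $A=A(u(t))$ and $\ell=1+\log\log(e+A)$.

\begin{proposition}\label{field}
For every $n\ge1$ there is a $C^1$ function $\mathcal M_n(t)$ such that
\begin{equation}\label{key}
|\mathcal M_n|\le C\sqrt A,\qquad\int_{\{1\le\rho\le n\}}G(\rho)\,dx\le-2\mathcal M_n'+C\sqrt n\,\log(2n)\,\ell A .
\end{equation}
\end{proposition}

Fix $n$ and put $s_0=e^{-2n}$. For $s_0/2\le s\le1$, with $t$ as a parameter, define
\[
r(s)=1+P_s\rho,\qquad b=\nabla\log r,\qquad L=1+\log\|r(s_0/2)\|_\infty .
\]
Then $0\le\log r\le L$. By Jensen's inequality and $\int F=A-E$,
\[
e^{P_s\rho}-1\le P_s(e^\rho-1)\le\frac Cs\int(\rho+F(\rho))\le\frac Cs(1+A).
\]
Hence
\begin{equation}\label{L}
L\le C\log(2n)\,\ell .
\end{equation}
If $g$ is a component of $J$ or of $\nabla\rho$, then $(P_sg)^2\le4P_s\rho\,P_s(|\nabla u|^2)$ by \eqref{cont} and Cauchy--Schwarz. Thus
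\begin{equation}\label{CS}
\int\frac{(P_sg)^2}{r(s)}\,dx\le4A .
\end{equation}

\begin{lemma}\label{LP}
Let $s_0/2\le\sigma\le1$. Let $h$ be a real solution of $\partial_sh=\Delta h$ on $[\sigma,1]$ with values in every $H^k$, and put $v=h/r$. Then $\int h^2/r\,dx$ is nonincreasing in $s$, and
\[
\int_\sigma^1\!\!\int\Bigl(r|\nabla v|^2+r|b|^2v^2+\frac{|\nabla h|^2}r\Bigr)dx\,ds\le CL\int\frac{h(\sigma)^2}{r(\sigma)}\,dx .
\]
\end{lemma}

\begin{proof}
Direct computation gives $(\partial_s-\Delta)(rv^2)=-2r|\nabla v|^2$ and $(\partial_s-\Delta)\log r=|b|^2$. The first identity gives the monotonicity. Together they give
\begin{align*}
-(\partial_s-\Delta)\bigl[(5+\log r)\,rv^2\bigr]
&=r\bigl[(10+2\log r)|\nabla v|^2+4v\,b\cdot\nabla v+|b|^2v^2\bigr]\\
&\ge r\bigl[2|\nabla v|^2+\tfrac12|b|^2v^2\bigr].
\end{align*}
Integrate, and use $\nabla h=r(\nabla v+bv)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{field}]
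\emph{Step 1: the vector field.}
Let $\kappa$ solve
\begin{equation}\label{kappa}
\partial_s\kappa+\Delta\kappa=2|b|^2\kappa\quad(s_0\le s\le1),\qquad\kappa(1)=1 .
\end{equation}
This is a forward linear heat equation in the variable $1-s$. By \eqref{cont}, $r-1$ and $b$ are $C^1$ in $t$ with values in $C([s_0/2,1];H^k)$, for every $k$. By Duhamel's formula the same holds for $1-\kappa$ on $[s_0,1]$. This justifies the differentiations and integrations by parts below. The maximum principle gives $0\le\kappa\le1$. Define
\[
Y=\kappa\nabla\frac1r=-\frac{\kappa b}r,\qquad X^1=2\int_{s_0}^1P_sY(s)\,ds,\qquad X^0=(\nabla\langle x\rangle)*\rho,
\]
where $\langle x\rangle=(1+|x|^2)^{1/2}$. Put $X=X^0+X^1$ and $\mathcal M_n=\int X\cdot J$.

\smallskip\noindent\emph{Step 2: size and Lipschitz constant.}
By \eqref{kappa}, $\partial_s(P_s\kappa)=2P_s(\kappa|b|^2)$. Since $|Y|^2\le\kappa|b|^2$, at every point we have
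\[
\int_{s_0}^1P_s(|Y|^2)\,ds\le\tfrac12\bigl(1-P_{s_0}\kappa(s_0)\bigr)\le\tfrac12 .
\]
Cauchy--Schwarz with respect to the heat kernel gives $|P_sY|^2+s|\nabla P_sY|^2\le CP_s(|Y|^2)$. As $\int_{s_0}^1ds/s=2n$, we obtain
\begin{equation}\label{Lip}
\|X^1\|_\infty\le C,\qquad\|\nabla X^1\|_\infty\le C\sqrt n .
\end{equation}
Also $\|X^0\|_\infty\le M$. So $|\mathcal M_n|\le C\sqrt A$.

\smallskip\noindent\emph{Step 3: the divergence.}
We have $(\partial_s-\Delta)r^{-1}=-2|b|^2r^{-1}$. With \eqref{kappa} this gives $(\partial_s+\Delta)(\kappa/r)=2\dv Y$. Hence
\[
\dv X^1=P_1\frac1{r(1)}-P_{s_0}\frac{\kappa(s_0)}{r(s_0)}\ge W-P_2\rho,\qquad W:=P_{s_0}\Bigl(1-\frac1{r(s_0)}\Bigr)\ge0 .
\]
Since $\Delta\langle x\rangle\ge\langle x\rangle^{-1}\ge(8\pi)^{-1}e^{-|x|^2/8}$, we have $\dv X^0\ge P_2\rho$. Thus $\dv X\ge W$.

The function $\Theta(z)=z^2/(1+z^2)$ is increasing and $1$-Lipschitz on $[0,\infty)$. By Jensen's inequality, $W\ge P_{s_0}\Theta(P_{s_0}|u|)$. Using $\|P_sg-g\|_2\le\sqrt s\|\nabla g\|_2$ twice, we get
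\[
\bigl\|P_{s_0}\Theta(P_{s_0}|u|)-\Theta(|u|)\bigr\|_2\le2\sqrt{s_0A}.
\]
As $\Theta(1)=\frac12$, the set $\{\rho\ge1,\ W<\frac14\}$ has measure at most $64s_0A$. For $\rho\le n$ we have $G(\rho)\le ne^n\le1/s_0$. Therefore
\begin{equation}\label{low}
\int_{\{1\le\rho\le n\}}G(\rho)\le4\int G(\rho)\dv X+64A .
\end{equation}

\smallskip\noindent\emph{Step 4: derivatives of $Y$.}
Let a dot denote one of $\partial_t,\partial_{x_1},\partial_{x_2}$. We claim that for $s_0\le\sigma\le1$,
\begin{equation}\label{lin}
\int_\sigma^1\|r\dot Y\|_2^2\,ds\le CL\int\frac{\dot r(\sigma)^2}{r(\sigma)}\,dx .
\end{equation}
The function $h=\dot r$ solves the heat equation. With $v=h/r$ we have $\dot b=\nabla v$, and
\[
-r\dot Y=\dot\kappa\,b+\kappa\nabla v-\kappa\,bv,\qquad
\partial_s\dot\kappa+\Delta\dot\kappa=2|b|^2\dot\kappa+4\kappa\,b\cdot\nabla v,\qquad\dot\kappa(1)=0 .
\]
Multiply the second equation by $\dot\kappa$ and integrate over $[\sigma,1]\times\R^2$:
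\[
\tfrac12\|\dot\kappa(\sigma)\|_2^2+\iint|\nabla\dot\kappa|^2+2\iint|\dot\kappa b|^2=-4\iint\kappa\,\dot\kappa\,b\cdot\nabla v .
\]
Hence $\iint|\dot\kappa b|^2\le4\iint|\nabla v|^2$. Since $r\ge1$, Lemma \ref{LP} gives \eqref{lin}.

\smallskip\noindent\emph{Step 5: the remaining terms of \eqref{mom}.}
Integrating by parts,
\[
\int\nabla\dv X^1\cdot\nabla\rho=-2\sum_k\int_{s_0}^1\!\!\int r\,\partial_kY\cdot\frac{\nabla\partial_kr}r\,dx\,ds .
\]
Both factors have squared $L^2_{s,x}$ norm at most $CLA$, by \eqref{lin}, Lemma \ref{LP} and \eqref{CS}. So
\begin{equation}\label{q}
\Bigl|\int\nabla\dv X^1\cdot\nabla\rho\Bigr|\le CLA .
\end{equation}

For the time derivative, put $d(\sigma)=\int(\partial_tr(\sigma))^2/r(\sigma)\,dx$. By Lemma \ref{LP}, $d$ is nonincreasing. Since $\partial_tr=-\dv P_sJ$, Lemma \ref{LP} with $h=P_sJ_k$, together with \eqref{CS}, gives $\int_{s_0/2}^1d(\sigma)\,d\sigma\le CLA$. Write $s=s_0+\int_{s_0}^sd\sigma$ and use \eqref{lin}:
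\[
\int_{s_0}^1s\,\|r\partial_tY\|_2^2\,ds\le CL\Bigl(s_0d(s_0)+\int_{s_0}^1d(\sigma)\,d\sigma\Bigr)\le CL^2A .
\]
By \eqref{CS}, $\int_{s_0}^1\|r^{-1}P_sJ\|_2^2\,ds/s\le CnA$. Consequently
\begin{equation}\label{t}
\Bigl|\int\partial_tX^1\cdot J\Bigr|=2\Bigl|\int_{s_0}^1\!\!\int\partial_tY\cdot P_sJ\,dx\,ds\Bigr|\le C\sqrt n\,LA .
\end{equation}

Because $\nabla^2\langle x\rangle$ is bounded, $X^0$ contributes at most $C(\|J\|_1^2+MA+\|\nabla\rho\|_1^2)\le CA$ to the first three terms of \eqref{mom}. With \eqref{Lip}, \eqref{q} and \eqref{t}, we obtain
\[
\mathcal M_n'\le C\sqrt n\,LA-2\int G(\rho)\dv X .
\]
Now \eqref{low} and \eqref{L} give \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Lambda(t)=\int\rho^{1/4}F(\rho)\,dx$. It is locally bounded in $t$ by Lemma \ref{TM}(ii). Multiply \eqref{key} by $\zeta^2$, integrate by parts in $t$, and use $|\zeta\zeta'\mathcal M_n|\le C(\zeta^2A+(\zeta')^2)$. This gives
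\[
\int\zeta^2\int_{\{1\le\rho\le n\}}G(\rho)\,dx\,dt\le C\sqrt n\,\log(2n)\int\bigl(\zeta^2\ell A+(\zeta')^2\bigr)dt .
\]
Multiply by $n^{-3/4}$ and sum over $n=1,2,4,\dots$. The series on the right converges. For $\rho\ge1$, \eqref{FG} gives
\[
\sum_{n\ge\rho}n^{-3/4}G(\rho)\ge(2\rho)^{-3/4}G(\rho)\ge c\rho^{1/4}F(\rho).
\]
The set $\{\rho<1\}$ contributes at most $CM$ to $\Lambda$. Hence
\begin{equation}\label{sum}
\int\zeta^2(A+\Lambda)\,dt\le C_2\int\zeta^2\ell A\,dt+C\int\bigl(\zeta^2+(\zeta')^2\bigr)dt .
\end{equation}
By \eqref{FG}, the integral of $F$ over $\{\rho\le\frac12\log A\}$ is at most $M\sqrt A$. Since $\int F=A-E$, it follows that $\Lambda\ge\frac12A(\frac12\log A)^{1/4}$ when $A$ is large. As $\ell$ grows only like $\log\log A$, we have $C_2\ell A\le\frac12\Lambda+C$ at all times. Absorb this term in \eqref{sum}.
\end{proof}

\section{Blow-up}

\begin{proposition}\label{blow}
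If $S(u)\le m$ and $K(u(t))\le-\delta<0$ on $[0,T_+)$, then $T_+<\infty$.
\end{proposition}

\begin{proof}
Suppose $T_+=\infty$. Constants may depend on $u$. Apply Theorem \ref{T3} with $\zeta=1$ on $[0,T]$ and fixed cutoff profiles at both ends. For $T\ge1$ we get
\begin{equation}\label{avg}
\int_0^T\Bigl(\|J\|_1+\int\rho^{1/4}F(\rho)\,dx\Bigr)dt\le CT .
\end{equation}

Fix a smooth nonincreasing $\xi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
\[
\gamma(z)=\frac2{z^2}\int_0^z\xi(y)\,y\,dy,\qquad Z(x)=\gamma(|x|)\,x .
\]
Then $\xi\le\gamma\le1$, $\dv Z=2\xi(|x|)\ge0$ and $|Z|\le\min(|x|,4/|x|)$. The symmetric matrix $\nabla Z$ has eigenvalues $\gamma$ and $2\xi-\gamma$, both at most $1$. Let $\mathcal V(t)=\int RZ(x/R)\cdot J\,dx$. By \eqref{mom} and Lemma \ref{trunc},
\begin{equation}\label{vir}
\mathcal V'\le4A-4\int_{|x|\le R}G+CR^{-2}\le-4c_0+4C_0\int_{|x|>R}F+CR^{-2}.
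\end{equation}

Let $T=\lambda R$, with $\lambda>0$ to be fixed. The notation $o(\cdot)$ refers to $R\to\infty$. Test the continuity equation against $1-\xi(2|x|/R)$ and use \eqref{avg}:
\[
\sup_{0\le t\le T}\int_{|x|>R}\rho\,dx\le o(1)+C\lambda .
\]
Splitting at an amplitude $\rho_0$, and using \eqref{FG} and \eqref{avg}, we find
\[
\frac1T\int_0^T\!\!\int_{|x|>R}F\,dx\,dt\le C\rho_0^{-1/4}+e^{\rho_0}\bigl(o(1)+C\lambda\bigr).
\]
By dominated convergence, $\mathcal V(0)=o(R)$. Fix $\rho_0$ large and then $\lambda$ small. For all large $R$, \eqref{vir} now gives $\mathcal V(t)\le-4c_0t+c_0T$ on $[0,T]$. Thus
\begin{equation}\label{up}
\int_0^T\mathcal V\,dt\le-c_0\lambda^2R^2 .
\end{equation}

For a lower bound, let $\varepsilon>0$ and $\varphi(x)=\int_0^{|x|}\xi(\varepsilon z)\gamma(z)\,z\,dz$. This function is smooth, bounded and nonnegative, with $\varphi(0)=0$ and $|Z-\nabla\varphi|\le4\varepsilon$. By the continuity equation, \eqref{avg} and dominated convergence,
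\[
\int_0^T\mathcal V\,dt\ge R^2\Bigl[\int\varphi(x/R)\,\rho\,dx\Bigr]_{t=0}^{t=T}-4\varepsilon R\int_0^T\|J\|_1\,dt\ge-o(R^2)-C\varepsilon\lambda R^2 .
\]
For $\varepsilon$ small and then $R$ large, this contradicts \eqref{up}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

The symmetry $u(t)\mapsto\bar u(-t)$ preserves $S$ and $K$, so it suffices to consider positive times.

Let $S(u_0)<m$. By Lemma \ref{sign}, $K(u(t))$ has constant sign and is bounded away from zero. Propositions \ref{scat} and \ref{blow} give (a) and (b) of Theorem \ref{T1}. If $E(u_0)<0$, then $K(u_0)\le E(u_0)<0$, and $S_\omega(u_0)<0<m_\omega$ for small $\omega$. So (b) applies.

Let $S(u_0)=m$. The case $K(u_0)=0$ is Lemma \ref{sign}(i). Otherwise $K(u(t))$ never vanishes. Suppose neither (a) nor (b) of Theorem \ref{T2} holds. Then $T_+=\infty$; when $K>0$ this follows from Lemmas \ref{sign}(ii) and \ref{crit}. By Propositions \ref{scat} and \ref{blow}, $\inf_{t\ge0}|K(u(t))|=0$. By continuity, $K(u(t_j))\to0$ for some $t_j\to\infty$. Lemma \ref{comp} gives (c). \qed

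\end{document}
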